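\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,DIV=11]{typearea}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\title{The magnetization ripple:\\ a short proof by trigonometric polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The magnetization ripple in a thin ferromagnetic film is modelled by a nonlocal,
anisotropic elliptic equation forced by white noise. Ignat and Otto proved that, for weak
noise, the small solutions of the mollified equation converge almost surely to a limit that
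does not depend on the mollifier. We give a short, self-contained proof of their theorem.
The analytic part rests on the logarithmic bound for the Dirichlet kernel. The probabilistic
part rests on a variance bound for the singular product with its two factors evaluated at
different points. That bound involves no mollifier, so one null set serves all mollifiers.
\end{abstract}

\noindent{\scriptsize\textbf{Keywords:} singular stochastic PDE, micromagnetics, Dirichlet
kernel, random trigonometric polynomials, point splitting.}\\
{\scriptsize\textbf{MSC:} 35R60, 60H17, 42A05, 82D40.}

\tableofcontents

\section{Introduction}

In a polycrystalline ferromagnetic film, each grain pulls the magnetization towards its own
random axis. The resulting fine oscillation is called the ripple. Ignat and Otto \cite{IO}
describe it by a nonlinear elliptic equation on the two-dimensional torus, with white noise
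as forcing, and prove that this equation is well posed when the noise is weak. The purpose of
this note is to prove their result by more elementary means.

There are two difficulties. The first is analytic: the operators in the equation are
anisotropic, and their symbols fail to be smooth along the whole line $k_1=0$. The second is
probabilistic: the solution $v$ of the linearized equation is so rough that one quadratic
expression in $v$ has no classical meaning. As in the work of Da Prato and Debussche
\cite{DD}, this expression $F$ is constructed by Gaussian calculus, and the remainder is then
found by a contraction argument. We take this scheme, and the equation for the remainder,
from \cite{IO}.

Almost all the work in \cite{IO} goes into the estimates that feed the contraction. Building
on \cite{OW}, that paper characterizes negative H\"older norms through the semigroup of
$|\partial_1|^3-\partial_2^2$, develops a Schauder theory, constructs products by commutator
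estimates and compactness, and treats the Hilbert transform with a second semigroup. It
controls the approximations of $F$ by differentiating in the mollification scale, and compares
two mollifiers by applying both. The later paper of Ignat, Otto, Ried and Tsatsoulis
\cite{IORT} adds variational methods and a spectral gap inequality to this framework, and
obtains minimizers for noise that may be large and non-Gaussian. We do not address those
extensions.

Two observations replace these estimates.
\begin{enumerate}
\item[1)] The problem is subcritical, so every estimate may lose an arbitrarily small power
of the frequency. We can therefore use \emph{sharp} Fourier cutoffs in the supremum norm,
which cost only logarithms. A sharp cut along $k_1=0$ removes the singularity of the symbols,
and the bounds for all the operators follow by scaling. We also sum the dyadic blocks in
$\ell^1$, so that the product estimate need only be checked for two single blocks.
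\item[2)] A product of two mollified factors is an average of products of translated factors.
So we estimate the blocks of the singular product once, with the factors at two unrelated
points and uniformly in these points. The uniform bounds, the almost sure convergence and the
independence of the mollifier then follow together from dominated convergence.
\end{enumerate}

The individual tools are classical. Dyadic estimates of products go back to Bony \cite{Bony}
and are central to the approach to singular equations in \cite{GIP}; we need no paraproduct
decomposition. Sharp dyadic blocks are familiar from the theory of periodic Besov spaces
\cite{ST}. Our comparison with H\"older norms is the argument of Bernstein and Jackson
\cite{Zyg}. Our bound for random polynomials is a weak inequality of Salem--Zygmund type
\cite{SZ}, proved by the usual equivalence of moments, as in \cite{MWX}. Separating the points
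in a singular product is an old device of quantum field theory; see \cite{Abd} for a
probabilistic treatment and \cite{NNT} for the related delayed L\'evy area. Our contribution is
the combination described in 1) and 2). All the lemmas are proved below, and no result of
\cite{IO} or \cite{IORT} is used.

\section{The model}\label{sec:model}

We refer to \cite[Section 2]{IO} for the derivation from micromagnetics, and only fix the
notation. The unknowns are real functions or distributions on $\T^2=\R^2/\Z^2$, with Fourier
coefficients $\hat f(k)$, $k\in\Lambda:=(2\pi\Z)^2$. We write $\|\cdot\|$ for the supremum norm
and $\langle\cdot\rangle$ for the expectation. Constants in $\lesssim$ depend only on the
exponents involved. White noise $\xi$ is the real centered Gaussian distribution with
$\langle\hat\xi(k)\overline{\hat\xi(m)}\rangle=\mathbf 1_{k=m}$.

Let $P$ be the Fourier multiplier $\mathbf 1_{k_1\ne0}$, so that $u=Pu$ means that $u$ has
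vanishing average in $x_1$. Let $R$ be the Hilbert transform in $x_1$, with symbol $i\sgn k_1$,
and put
\[
\LL:=-\partial_1^2-|\partial_1|^{-1}\partial_2^2,\qquad
D_1:=\partial_1R,\qquad D_2:=\partial_2R,\qquad G:=\LL^{-1}P .
\]
The ripple equation with noise strength $\sigma\ge0$, for an unknown $u=Pu$, is
\begin{equation}\label{ripple}
\LL u+P\NN(u)=\sigma P\xi,\qquad
\NN(u):=uD_2u+\tfrac12D_2(u^2)-\tfrac12uD_1(u^2).
\end{equation}
We set $v:=G\xi$. The symbols of $D_1,D_2,G$ vanish for $k_1=0$, and otherwise equal
\begin{equation}\label{symbols}
D_1(k)=-|k_1|,\qquad D_2(k)=-k_2\sgn k_1,\qquad G(k)=\frac{|k_1|}{|k_1|^3+k_2^2}.
\end{equation}
Under $k\mapsto(\lambda k_1,\lambda^{3/2}k_2)$ they are homogeneous of degrees $1$, $\frac32$
and $-2$.

For a Schwartz function $\kappa$ on $\R^2$, let
$\kappa_\ell(x):=\ell^{-5/2}\kappa(x_1/\ell,x_2/\ell^{3/2})$. Convolution with $\kappa_\ell$ has
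symbol $\hat\kappa(\ell k_1,\ell^{3/2}k_2)$, and $\|\kappa_\ell*f\|\le\|\kappa\|_{L^1}\|f\|$.
A \emph{mollifier} is a real Schwartz function $\phi$ with $\int\phi=1$; in particular
$\|\phi\|_{L^1}\ge1$. For a periodic distribution $f$ we write $f_\ell:=\phi_\ell*f$, which is a
smooth function.

\section{Main results}\label{sec:results}

The theorems are stated in the H\"older spaces of \cite{IO}, which are based on the distance
$d(x,y):=|x_1-y_1|+|x_2-y_2|^{2/3}$.

\begin{defn}\label{def:holder}
For $\alpha\in(0,\frac32)$, let $[f]_\alpha$ be the least constant such that, for all
$x,y\in\R^2$,
\[
[f]_\alpha\,d(x,y)^\alpha\ge
\begin{cases}
|f(y)-f(x)|&\text{if }\alpha\le1,\\
|f(y)-f(x)-\partial_1f(x)(y_1-x_1)|&\text{if }\alpha>1.
\end{cases}
\]
The periodic functions with $[f]_\alpha<\infty$ form the space $C^\alpha$.
\end{defn}

\begin{thm}\label{T1}
Let $0<\eps<\frac14$. There are a deterministic constant $C>0$ and a random variable
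$\sigma_*>0$, with $\langle\sigma_*^{-p}\rangle<\infty$ for all $1\le p<\infty$, such that almost
surely the following holds for every mollifier $\phi$. Put
$\sigma_0:=\sigma_*/\|\phi\|_{L^1}$. For $\sigma\in[0,\sigma_0]$ and $0<\ell\le1$, there is
exactly one smooth periodic function $u^\ell=Pu^\ell$ with
\begin{equation}\label{mollified}
\LL u^\ell+P\NN(u^\ell)=\sigma P\xi_\ell
\qquad\text{and}\qquad
[u^\ell-\sigma v_\ell]_{\frac54-\eps}\le C\Big(\frac{\sigma}{\sigma_0}\Big)^2 .
\end{equation}
As $\ell\downarrow0$, $u^\ell$ converges in $C^{\frac34-\eps}$, and the limit does not depend
on $\phi$.
\end{thm}

For a fixed symmetric $\phi$, this is the main theorem of \cite{IO}. Here symmetry is not
needed, the null set is the same for all $\phi$, and the threshold depends on $\phi$ only
through $\|\phi\|_{L^1}$.

The proof takes place in a different scale of spaces. The size of a frequency is
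$\rho(k):=\max\{|k_1|,|k_2|^{2/3}\}$, which is even and subadditive. The letters $L,M,N$ always
range over $1,2,4,8,\dots$. The lattice $\Lambda$ is partitioned into the shells
\[
A_1:=\{0\},\qquad A_N:=\{k\in\Lambda:\ N/2<\rho(k)\le N\}\quad(N\ge2),
\qquad\text{with}\quad\#A_N\lesssim N^{5/2}.
\]

\begin{defn}\label{def:X}
Let $\Delta_Nf(x):=\sum_{k\in A_N}\hat f(k)e^{ik\cdot x}$. For $s\in\R$, let $X^s$ be the space of
real periodic distributions with
\[
\|f\|_s:=\sum_N N^s\|\Delta_Nf\|<\infty .
\]
\end{defn}

As an $\ell^1$-sum of finite-dimensional spaces, $X^s$ is a Banach space in which trigonometric
polynomials are dense. The spaces shrink as $s$ grows, $\|f\|\le\|f\|_0$, and
$\bigcap_sX^s=C^\infty$. Since $\Delta_N$ commutes with convolution, we have, using dominated
convergence for the limit,
\begin{equation}\label{moll}
\|f_\ell\|_s\le\|\phi\|_{L^1}\|f\|_s,\qquad
\lim_{\ell\downarrow0}\|f_\ell-f\|_s=0\qquad\text{for }f\in X^s .
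\end{equation}

The next two lemmas say that operators and products obey power counting, up to an arbitrarily
small loss. Because of this loss they do not contain the endpoint Schauder and product
estimates of \cite{IO}. The theorems do not need those endpoints.

\begin{lem}\label{L:op}
For every $\eta>0$ and every bounded periodic $f$,
\begin{equation}\label{lebesgue}
\|\Delta_Nf\|\lesssim N^\eta\|f\| .
\end{equation}
If $(T,a)$ is one of the pairs $(D_1,1)$, $(D_2,\frac32)$, $(G,-2)$, then
$\|Tf\|_r\lesssim\|f\|_s$ whenever $r<s-a$.
\end{lem}

\begin{lem}\label{L:prod}
Let $s\ge|t|$ and $r<t$. For $f\in X^s$ and $g\in X^t$, the series
$fg:=\sum_{M,N}\Delta_Mf\,\Delta_Ng$ converges absolutely in $X^r$, and
$\|fg\|_r\lesssim\|f\|_s\|g\|_t$.
\end{lem}

This product is the pointwise one when $t\ge0$. In general, \eqref{moll} shows that it is the
distributional limit of $fg_\ell$.\footnote{So is the product used in \cite{IO}. The correction
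term that appears there when $f$ has exponent above $1$ is $O(\ell^{1+\beta})$ for $g$ of exponent
$\beta$, and only $\beta>-1$ occurs in the equation.}
We pass between the two scales of spaces by the following inequalities.

\begin{lem}\label{L:holder}
i) For $0<\alpha<\frac32$ we have $[f]_\alpha\lesssim\|f\|_\alpha$.

ii) For $s<1<\alpha<\frac32$ and $f$ of mean zero we have
$\|\partial_1f\|+\|f\|_s\lesssim[f]_\alpha$.
\end{lem}

The regularity of $v$ is just below $\frac34$, and that of $D_2v$ is just below $-\frac34$.
Thus Lemma \ref{L:prod} narrowly fails to define $vD_2v$. The following lemma supplies this
product, and it is the only probabilistic input.

\begin{lem}\label{L:stoch}
Let $0<\delta<1$. There are a random variable $Y\ge1$ with finite moments of all orders and a
random distribution $F$, both defined without reference to a mollifier, such that almost surely
\[
\|v\|_{\frac34-\delta}\le Y,\qquad \|F\|_{-\frac34-\delta}\le Y^2,
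\]
and, for all mollifiers $\phi$ simultaneously, $F^\ell:=P(v_\ell D_2v_\ell)$ satisfies
\[
\sup_{\ell>0}\|F^\ell\|_{-\frac34-\delta}\le\|\phi\|_{L^1}^2Y^2,\qquad
\lim_{\ell\downarrow0}\|F^\ell-F\|_{-\frac34-\delta}=0 .
\]
\end{lem}

To describe the limit in Theorem \ref{T1}, we separate the singular product from the rest of the
nonlinearity. Define
\begin{equation}\label{Psi}
\Psi(V,w):=VD_2w+wD_2u+\tfrac12D_2(u^2)-\tfrac12uD_1(u^2),\qquad\text{where }u=V+w,
\end{equation}
so that $\NN(V+w)=VD_2V+\Psi(V,w)$ when $V$ is smooth. The same proof gives the second theorem
of \cite{IO}.

\begin{thm}\label{T2}
In the setting of Theorem \ref{T1}, there is exactly one periodic function $w=Pw$ with
$[w]_{\frac54-\eps}\le C(\sigma/\sigma_0)^2$ that is a distributional solution of
\begin{equation}\label{limit}
\LL w+P\big(\sigma^2F+\Psi(\sigma v,w)\big)=0 .
\end{equation}
Moreover, $[u^\ell-\sigma v_\ell-w]_{\frac54-\eps}\to0$ and $[v_\ell-v]_{\frac34-\eps}\to0$ as
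$\ell\downarrow0$.
\end{thm}

{\it Outline.} Section \ref{sec:X} contains the proofs of Lemmas \ref{L:op} and \ref{L:prod}.
The theorems are deduced from the four lemmas in Section \ref{sec:main}, and Lemma \ref{L:stoch}
is proved in Section \ref{sec:stoch}. The appendix proves two standard facts: Lemma
\ref{L:holder} and a bound for random trigonometric polynomials.

\section{The spaces $X^s$. Proof of Lemmas \ref{L:op} and \ref{L:prod}}\label{sec:X}

\subsection{Fourier multipliers. Proof of Lemma \ref{L:op}}

\begin{proof}[Proof of Lemma \ref{L:op}]
{\it Step 1. Sharp cutoffs.} A sum of $e^{2\pi ij\tau}$ over $n$ consecutive integers $j$ has
modulus at most $\min\{n,|\sin\pi\tau|^{-1}\}$, so its $L^1(0,1)$-norm is $\lesssim\log(2n)$.
The Fourier projection onto an axis-parallel rectangle inside $\{\rho\le N\}$ is convolution on
$\T^2$ with a product of two such sums. Its norm on bounded functions is therefore
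$\lesssim\log^2(2N)\lesssim N^\eta$. The shell $A_N$ and its halves $A_N\cap\{\pm k_1>0\}$ are each
a difference of two nested rectangles. This proves \eqref{lebesgue}, and the same bound for the
projections $\Delta_N^\pm$ onto the halves.

{\it Step 2. Scaling.} Fix a sign. On $\{\pm k_1>0\}$, the symbol $T(k)$ in \eqref{symbols} is a
rational function whose denominator has no zero on the compact set
$\{\frac12\le\rho\le1,\ \pm k_1\ge0\}$. Hence there is a Schwartz function $\kappa^\pm$ whose
Fourier transform equals $T(k)$ on $\{\frac12\le\rho\le1,\ \pm k_1>0\}$. Since $T(k)$ is homogeneous
and vanishes for $k_1=0$,
\[
\Delta_NTf=N^a\sum_\pm\kappa^\pm_{1/N}*\Delta_N^\pm\Delta_Nf .
\]
Step 1 gives $\|\Delta_NTf\|\lesssim N^{a+\eta}\|\Delta_Nf\|$. Take $\eta=s-a-r$, multiply by $N^r$
and sum.
\end{proof}

\subsection{Products. Proof of Lemma \ref{L:prod}}

\begin{proof}[Proof of Lemma \ref{L:prod}]
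If $\Delta_L(\Delta_Mf\,\Delta_Ng)\ne0$, there are $k\in A_M$ and $m\in A_N$ with $k+m\in A_L$.
Subadditivity of $\rho$ gives $L\le2(M+N)\le4MN$, and likewise $N\le4ML$. This yields Peetre's
inequality $L^t\le(4M)^{|t|}N^t\lesssim M^sN^t$. By \eqref{lebesgue} with $\eta=(t-r)/2$,
\[
\|\Delta_Mf\,\Delta_Ng\|_r
\lesssim\sum_LL^{r-t+\eta}\,M^sN^t\,\|\Delta_Mf\,\Delta_Ng\|
\lesssim M^s\|\Delta_Mf\|\;N^t\|\Delta_Ng\| .
\]
Now sum over $M$ and $N$.
\end{proof}

\section{The fixed point. Proof of Theorems \ref{T1} and \ref{T2}}\label{sec:main}

Fix $\eps\in(0,\frac14)$ and put $\delta:=\eps/4<\frac1{16}$. Let $W$ be the space of
$w=Pw\in C^{\frac54-\eps}$, with the norm $[w]:=[w]_{\frac54-\eps}$. By Lemma \ref{L:holder} ii),
this norm controls $\|w\|+\|\partial_1w\|$, so $W$ is complete. The same lemma gives the continuous
embeddings
\begin{equation}\label{embed}
\{f\in X^{\frac54-4\delta}:f=Pf\}\subset W\subset X^{\frac78}
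\subset X^{\frac34-\delta}\subset C^{\frac34-\eps}.
\end{equation}

\begin{prop}\label{P}
There is $C=C(\eps)\in(0,1)$ with the following property. If $\theta\in[0,1]$ and
\begin{equation}\label{small}
\|V\|_{\frac34-\delta}\le C\theta,\qquad\|H\|_{-\frac34-\delta}\le(C\theta)^2,
\end{equation}
then the equation
\begin{equation}\label{fp}
w=-G\big(H+\Psi(V,w)\big)
\end{equation}
has exactly one solution $w\in W$ with $[w]\le C$. This solution satisfies $[w]\le C\theta^2$.
If $w'$ is the solution for another such pair $(V',H')$, then
\begin{equation}\label{lip}
[w-w']\lesssim\|V-V'\|_{\frac34-\delta}+\|H-H'\|_{-\frac34-\delta}.
\end{equation}
\end{prop}

We first deduce the theorems.

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
{\it Step 1. Existence and convergence.} We work on the event of Lemma \ref{L:stoch} and set
$\sigma_*:=C/Y$, which has finite negative moments of all orders. For $\sigma\in[0,\sigma_0]$ let
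$\theta:=\sigma/\sigma_0$, so that $C\theta=\sigma\|\phi\|_{L^1}Y$. By Lemma \ref{L:stoch} and
\eqref{moll}, the pairs $(\sigma v_\ell,\sigma^2F^\ell)$ and $(\sigma v,\sigma^2F)$ satisfy
\eqref{small}, and the first converges to the second as $\ell\downarrow0$. Let $w^\ell$ and $w$ be
the corresponding solutions of \eqref{fp}. Then $[w^\ell],[w]\le C\theta^2$, and
$[w^\ell-w]\to0$ by \eqref{lip}. By \eqref{embed},
\[
v_\ell\to v\qquad\text{and}\qquad u^\ell:=\sigma v_\ell+w^\ell\to\sigma v+w
\qquad\text{in }C^{\frac34-\eps}.
\]
The limit does not depend on $\phi$, because neither the pair $(\sigma v,\sigma^2F)$ nor the
uniqueness radius $C$ does.

{\it Step 2. The equations and uniqueness.} On the range of $P$, the operators $\LL$ and $G$ are
mutually inverse, and $G=GP$. So for $w\in W$, equation \eqref{limit} is equivalent to \eqref{fp}
with data $(\sigma v,\sigma^2F)$. Similarly, for $\tilde w\in W$ and $u=\sigma v_\ell+\tilde w$,
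\[
\LL u+P\NN(u)-\sigma P\xi_\ell
=\LL\tilde w+P\big(\sigma^2F^\ell+\Psi(\sigma v_\ell,\tilde w)\big).
\]
So the equation in \eqref{mollified} is equivalent to \eqref{fp} with data
$(\sigma v_\ell,\sigma^2F^\ell)$. Thus $w$ and $u^\ell$ solve the required equations, and both
uniqueness claims follow from Proposition \ref{P}.

{\it Step 3. Smoothness.} Write $u=u^\ell$, and suppose that $u\in X^s$ with $s\ge\frac78$; by
\eqref{embed} this holds for $s=\frac78$. By Lemmas \ref{L:op} and \ref{L:prod}, the distributions
$D_2u$, $D_2(u^2)$ and $D_1(u^2)$ lie in $X^{s-13/8}$. Since $|s-\frac{13}8|\le s$, Lemma
\ref{L:prod} gives $\NN(u)\in X^{s-7/4}$. Hence $u=\sigma v_\ell-G\NN(u)\in X^{s+1/8}$. By
induction, $u$ is smooth.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P}]
{\it Step 1. Power counting.} Let $V\in X^{\frac34-\delta}$ and $w\in W\subset X^{\frac78}$, so that
$u=V+w\in X^{\frac34-\delta}$. Lemma \ref{L:prod} gives $u^2\in X^{\frac34-2\delta}$, and Lemma
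\ref{L:op} then gives
\[
D_2w,\ D_1(u^2)\in X^{-\frac23},\qquad D_2u\in X^{-\frac34-2\delta},\qquad
D_2(u^2)\in X^{-\frac34-3\delta}.
\]
Apply Lemma \ref{L:prod} to $VD_2w$ and $uD_1(u^2)$ with $(s,t)=(\frac34-\delta,-\frac23)$, and to
$wD_2u$ with $(s,t)=(\frac78,-\frac34-2\delta)$. In both cases $s\ge|t|$, because
$\delta<\frac1{16}$. It follows that $\Psi$ is the sum of a bounded quadratic map and a bounded
cubic map from $X^{\frac34-\delta}\times W$ to $X^{-\frac34-3\delta}$. By Lemma \ref{L:op} and
\eqref{embed}, $G$ is bounded from $X^{-\frac34-3\delta}$ to $W$.

{\it Step 2. Contraction.} Let $\Phi(V,H,w)$ be the right-hand side of \eqref{fp}. By Step 1 there
is $K=K(\eps)\ge1$ such that
\begin{equation}\label{contr}
[\Phi(V,H,w)-\Phi(V',H',w')]
\le K\big(\|H-H'\|_{-\frac34-\delta}+b\|V-V'\|_{\frac34-\delta}+b[w-w']\big)
\end{equation}
whenever $\|V\|_{\frac34-\delta},\|V'\|_{\frac34-\delta},[w],[w']\le b\le1$. Set $C:=1/(3K)$ and
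assume \eqref{small}. Taking $b=C$ shows that $\Phi(V,H,\cdot)$ is $\frac13$-Lipschitz on the ball
$[w]\le C$, which gives uniqueness. Taking $b=C\theta$ and $(V',H',w')=0$ shows that it maps the
ball $[w]\le C\theta^2$ into itself, since $3K(C\theta)^2=C\theta^2$. Banach's theorem gives a fixed
point in that ball. Finally, \eqref{lip} follows from \eqref{contr} with $b=C$, after absorbing
$\frac13[w-w']$ into the left-hand side.
\end{proof}

\section{The stochastic terms. Proof of Lemma \ref{L:stoch}}\label{sec:stoch}

\begin{proof}[Proof of Lemma \ref{L:stoch}]
Let $I_{LM}$ be the finite set of $(k,m)\in\Lambda^2$ with $k\in A_M$, $k+m\in A_L$ and
$k_1+m_1\ne0$. Define a real trigonometric polynomial on $\T^2\times\T^2$ by
\[
Z_{LM}(y,z):=\sum_{(k,m)\in I_{LM}}\hat v(k)\,\widehat{D_2v}(m)\,e^{i(k\cdot y+m\cdot z)} .
\]
Its restriction to the diagonal, $F_{LM}(x):=Z_{LM}(x,x)$, is the block
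$\Delta_LP(\Delta_Mv\,D_2v)$.

{\it Step 1. Variances.} We claim that, at all points,
\begin{equation}\label{var}
\langle(\Delta_Mv(x))^2\rangle\lesssim M^{-3/2},\qquad
\langle Z_{LM}(y,z)\rangle=0,\qquad
\langle Z_{LM}(y,z)^2\rangle\lesssim L^{3/2}M^{-3/2}.
\end{equation}
Zero frequencies do not contribute, and we omit them from the sums. From \eqref{symbols} we have
$|G(k)|\le\rho(k)^{-2}$ and $|D_2(m)G(m)|\le\rho(m)^{-1/2}$. The first variance is therefore at
most $\sum_{k\in A_M}\rho(k)^{-4}\lesssim M^{-3/2}$.

Next, write $Z_{LM}(y,z)=\sum c_{km}\hat\xi(k)\hat\xi(m)$, with $c_{km}=0$ outside $I_{LM}$.
On $I_{LM}$ we have $k+m\ne0$, so $\langle\hat\xi(k)\hat\xi(m)\rangle=0$. (As in \cite{IO}, this is
where the projection $P$ is used.) Thus the mean vanishes, and only two of the three pairings in
Wick's formula remain:
\[
\langle Z_{LM}(y,z)^2\rangle=\sum_{k,m}c_{km}\big(\overline{c_{km}}+\overline{c_{mk}}\big)
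\le2\sum_{k,m}|c_{km}|^2
\le2\sum_{k\in A_M}\rho(k)^{-4}\sum_{m\in A_L-k}\rho(m)^{-1}.
\]
In the inner sum, the terms with $\rho(m)>L$ contribute at most $L^{-1}\#A_L\lesssim L^{3/2}$.
The other terms contribute $\lesssim\sum_{N\le L}N^{-1}\#A_N\lesssim L^{3/2}$. This proves
\eqref{var}.

{\it Step 2. Suprema.} In each variable, $\Delta_Mv$ has degree at most $M^{3/2}$, and $Z_{LM}$ has
degree at most $(2LM)^{3/2}$. Lemma \ref{L:SZ} in the appendix turns \eqref{var} into bounds for the
supremum norms, at the cost of an arbitrarily small power of the degree. For $1\le p<\infty$ it
gives
\[
\langle\|\Delta_Mv\|^p\rangle^{1/p}\lesssim M^{-\frac34+\frac\delta2},\qquad
\langle\|Z_{LM}\|^p\rangle^{1/p}\lesssim L^{\frac34+\frac\delta2}M^{-\frac34+\frac\delta2}.
\]
By Minkowski's inequality and summation of geometric series, all moments of
\[
Y:=1+\sum_MM^{\frac34-\delta}\|\Delta_Mv\|
+\Big(\sum_{L,M}L^{-\frac34-\delta}\|Z_{LM}\|\Big)^{1/2}
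\]
are finite. The rest of the proof is deterministic and takes place on the event $\{Y<\infty\}$.
Clearly $\|v\|_{\frac34-\delta}\le Y$. Since the frequencies of $F_{LM}$ lie in $A_L$, we have
$\|F_{LM}\|_{-\frac34-\delta}\le L^{-\frac34-\delta}\|Z_{LM}\|$. So the series
$F:=\sum_{L,M}F_{LM}$ converges in $X^{-\frac34-\delta}$, and $\|F\|_{-\frac34-\delta}\le Y^2$.

{\it Step 3. Mollifiers.} Let $\phi$ be any mollifier. Grouping the terms of the absolutely
convergent double Fourier series of $P(v_\ell D_2v_\ell)$, we find
\[
F^\ell=\sum_{L,M}F^\ell_{LM},\qquad
F^\ell_{LM}(x):=\int_{\R^2}\int_{\R^2}\phi_\ell(y)\phi_\ell(z)\,Z_{LM}(x-y,x-z)\,dy\,dz .
\]
The frequencies of $F^\ell_{LM}$ lie in $A_L$, and
$\|F^\ell_{LM}\|\le\|\phi\|_{L^1}^2\|Z_{LM}\|$. Hence
$\|F^\ell\|_{-\frac34-\delta}\le\|\phi\|_{L^1}^2Y^2$. For fixed $L$ and $M$, we have
$F^\ell_{LM}\to F_{LM}$ uniformly as $\ell\downarrow0$, since $Z_{LM}$ is a trigonometric
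polynomial. By dominated convergence,
\[
\|F^\ell-F\|_{-\frac34-\delta}\le\sum_{L,M}L^{-\frac34-\delta}\|F^\ell_{LM}-F_{LM}\|
\longrightarrow0 .\qedhere
\]
\end{proof}

\section{Appendix}

\subsection{Comparison with H\"older norms. Proof of Lemma \ref{L:holder}}

\begin{proof}[Proof of Lemma \ref{L:holder}]
Fix a Schwartz function $\chi$ with $\hat\chi=1$ on $\{\rho\le1\}$ and $\hat\chi=0$ on
$\{\rho\ge2\}$.

i) The function $g(x):=(\Delta_Nf)(x_1/N,x_2/N^{3/2})$ satisfies $g=\chi*g$, so its derivatives of
order at most two are $\lesssim\|g\|$. Write $d=d(x,y)$. By Taylor's formula, the difference in
Definition \ref{def:holder}, formed with $g$, is $\lesssim\|g\|\min\{1,d\}$ if $\alpha\le1$, and
$\lesssim\|g\|\min\{d,d^{3/2}\}$ if $\alpha>1$. In both cases $[g]_\alpha\lesssim\|g\|$. Scaling back,
\[
[\Delta_Nf]_\alpha\lesssim N^\alpha\|\Delta_Nf\|,\qquad
\|\partial_1\Delta_Nf\|\lesssim N\|\Delta_Nf\| .
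\]
Sum the first inequality over $N$. When $\alpha>1$, the second one justifies differentiating term
by term.

ii) Taking $y=x+(1,0)$ in Definition \ref{def:holder} gives $\|\partial_1f\|\le[f]_\alpha$.
Consequently $|f(y)-f(x)|\lesssim[f]_\alpha d(x,y)$, first for $d(x,y)\le2$ and then, by
periodicity, for all $x,y$. Since $\int\chi=1$, it follows that
$\|f-\chi_\ell*f\|\lesssim\ell[f]_\alpha$. For $N\ge2$ we have $\Delta_N(\chi_{4/N}*f)=0$, so
\eqref{lebesgue} yields
\[
\|\Delta_Nf\|=\|\Delta_N(f-\chi_{4/N}*f)\|\lesssim N^{\eta-1}[f]_\alpha .
\]
Also $\Delta_1f=0$. Choose $\eta<1-s$, multiply by $N^s$ and sum.
\end{proof}

\subsection{Random trigonometric polynomials}

\begin{lem}\label{L:SZ}
Let $Z$ be a real random trigonometric polynomial on $\T^n$, $n\le4$, of degree at most $J\ge1$ in
each variable. Suppose that each value $Z(x)$ is a linear or a quadratic form in finitely many
independent standard Gaussians, with $\langle Z(x)\rangle=0$ and $\langle Z(x)^2\rangle\le b^2$.
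Then, for all $1\le p<\infty$ and $\eta>0$,
\[
\langle\|Z\|^p\rangle^{1/p}\lesssim J^\eta b .
\]
\end{lem}

\begin{proof}
By homogeneity we may take $b=\frac14$. In the quadratic case, diagonalizing the form and using
$\langle Z(x)\rangle=0$ gives $Z(x)=\sum_i\lambda_i(g_i^2-1)$, where the $g_i$ are independent
standard Gaussians and $2\sum_i\lambda_i^2\le b^2$. For $|\lambda|\le\frac14$ we have
\[
\langle e^{\lambda(g_i^2-1)}\rangle=e^{-\lambda}(1-2\lambda)^{-1/2}\le e^{2\lambda^2}.
\]
Hence $\langle e^{\pm Z(x)}\rangle\le e^{b^2}$, and this also holds in the linear case. Therefore
$\langle Z(x)^{2q}\rangle\lesssim1$ for every integer $q\ge1$, uniformly in $x$.

The polynomial $Z^q$ has at most $(2qJ+1)^4$ Fourier modes. The Cauchy--Schwarz inequality and
Parseval's identity give Nikolskii's inequality
\[
\|Z\|^{2q}=\|Z^q\|^2\le(2qJ+1)^4\int_{\T^n}Z^{2q}\,dx .
\]
Taking expectations, we obtain $\langle\|Z\|^{2q}\rangle^{1/(2q)}\lesssim J^{2/q}$. Choose $q$ with
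$2q\ge p$ and $2/q\le\eta$.
\end{proof}

\end{document}
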